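# A Short Proof of Bayes-Optimal Estimation in Generalized Linear Models via Spatial Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit signal estimation in a generalized linear model with a spatially coupled Gaussian sensing matrix. The main theorem of Pascual Cobo, Hsieh and Venkataramanan states that the error of approximate message passing reaches the global minimizer of a potential function under spatial coupling, and its largest stationary point without coupling. We give a short proof that invokes neither a state evolution theorem nor a threshold saturation theorem. Its core is a running maximum followed by one summation by parts. The statement needs one correction. The original proof uses an inequality for the boundary rows that does not hold for every channel, and we show by example that the coupled half of the theorem is false without such a condition. Under that inequality we prove a slightly stronger conclusion, with a bound on the number of iterations. We also modify the boundary rows so that the inequality is no longer needed.

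## 1 Introduction

In a generalized linear model (GLM), a signal $\mathbf x\in\mathbb R^n$ is to be estimated from

$$\mathbf y=\varphi(\mathbf z,\boldsymbol\varepsilon),\qquad \mathbf z=\mathbf A\mathbf x .$$

The matrix $\mathbf A\in\mathbb R^{m\times n}$ and the coordinatewise function $\varphi$ are known, $\boldsymbol\varepsilon$ is noise, and $m/n\to\delta\in(0,\infty)$. For i.i.d. Gaussian $\mathbf A$, Barbier et al. [2] identified the limiting minimum mean-squared error (MMSE) as the minimizer of a scalar potential. Generalized approximate message passing (GAMP) [3] can stop at a stationary point with much larger error.

Spatial coupling closes gaps of this kind. It originated in coding theory [4, 5], and was later applied to compressed sensing [6, 7] and to superposition codes over general channels [8]. Pascual Cobo, Hsieh and Venkataramanan [1] introduced a spatially coupled algorithm for GLMs, called SC-GAMP. Their main result, [1, Theorem 3], bounds its mean-squared error (MSE) by the minimizer of the potential.

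Their proof has three stages. It embeds SC-GAMP in the matrix-valued iteration of Javanmard and Montanari [9]. It then compares the resulting recursion with one whose rows all have the same variance. Finally, it applies the saturation theorem of Yedla, Jian, Nguyen and Pfister [10]. That theorem in turn rests on a modified recursion, a potential for the whole chain, and a second-order expansion of this potential under a shift.

**Structure of the paper and main contributions.** Section 2 describes the algorithm and its state evolution (Theorem 1). Section 3 states the main result (Theorem 2). Its first two parts are those of [1, Theorem 3], with the boundary comparison made an explicit assumption. Its third part removes that assumption by changing the boundary rows. Section 4 shows that the assumption cannot simply be dropped for the original design. The theorems are proved in Section 5, using only standard facts about Gaussian variables and the scalar Gaussian channel.

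**Technical ideas.** The block errors decrease with time, so they soon form an approximate fixed point. Their running maximum along the chain is monotone and still satisfies the fixed point *inequality*. Summing this inequality by parts gives two Riemann sums whose difference is a difference of potentials (Lemma 5.3).

The closest earlier arguments are the spatial integration of Kudekar, Richardson and Urbanke [11] and the endpoint identity of Kasai [12, Lemma 3.1]. The latter compares the potentials at the two ends of a monotone subsolution on the real line, and Lemma 5.3 is a lattice counterpart of it. Both works construct their profiles in the continuum, as travelling waves or by a capped iteration, and then transfer the result to the lattice. The running maximum makes both steps unnecessary. The principle behind it, that a supremum of subsolutions is a subsolution, is familiar from Perron's method.

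For state evolution we use the conditioning technique of Bolthausen [13] and Bayati and Montanari [14], one matrix product at a time as in Yang [15]. For the Bayes denoisers, this reduces the calculation to two orthogonal projections.

**Notation.** We write $[n]=\{1,\dots,n\}$. The letter $G$ denotes a standard Gaussian independent of the other variables in an expression. The inner product $\langle\cdot,\cdot\rangle$ is divided by the length of the vectors.

## 2 Spatially Coupled GLMs

### 2.1 Model assumptions

Split $[m]$ into $R$ equal row blocks and $[n]$ into $C$ equal column blocks, with $R,C$ fixed as $n\to\infty$. Subscripts $r$ and $c$ on vectors denote blocks.

The pair $(\mathbf x,\boldsymbol\varepsilon)$ is independent of $\mathbf A$. Almost surely, the empirical laws of each $\mathbf x_c$ and $\boldsymbol\varepsilon_r$ converge in 2-Wasserstein distance to the laws of $X$ and $\bar\varepsilon$. (In [1] this is stated for the whole vectors and used for each block.) Put $\rho=\mathbb E X^2$ and $v=\operatorname{Var}(X)>0$.

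### 2.2 Spatially coupled sensing matrix

Given a nonnegative $R\times C$ base matrix $\mathbf W$, the entries of $\mathbf A$ are independent, with law $\mathcal N(0,W_{rc}R/m)$ in block $(r,c)$. Let $\delta_{\rm in}=\delta C/R$. The i.i.d. design is the case $R=C=W_{11}=1$.

**Definition 2.1.** Let $\Lambda\ge2\omega-1$. The *$(\omega,\Lambda)$ base matrix* has $C=\Lambda$, $R=\Lambda+\omega-1$ and

$$W_{rc}=\omega^{-1}\mathbf 1\{c\le r\le c+\omega-1\}.$$

The *seeded $(\omega,\Lambda,L)$ base matrix* is obtained from it as follows. Keep only rows $\omega,\dots,\Lambda$, and add $L\omega$ further copies of each of rows $\omega$ and $\Lambda$. Then multiply every entry by $\kappa=\Lambda/R$, where now $R=\Lambda-\omega+1+2L\omega$.

The first matrix is the one used in [1]. The second combines an oversampled seed, as in [6, 7], with equal row variances, as in [8]. Its column sums equal one only on average. Both have the measurement strength of the i.i.d. design: $\|\mathbf z\|^2/m\to\rho/\delta$.

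### 2.3 Spatially coupled generalized AMP

The algorithm is built from two scalar estimation problems. For $s\ge0$, let

$$f_s(q)=\mathbb E\{X\mid sX+\sqrt s\,G=q\},\qquad \operatorname{mmse}(s)=\mathbb E\big(X-f_s(sX+\sqrt s\,G)\big)^2,$$

with $f_0=\mathbb EX$. The function $\operatorname{mmse}$ is positive, continuous, nonincreasing, and at most $\min\{v,1/s\}$ [17].

For $0<\tau\le\sigma^2$, take independent $P\sim\mathcal N(0,\sigma^2-\tau)$, $G$ and $\bar\varepsilon$. Set $Z=P+\sqrt\tau\,G$ and $Y=\varphi(Z,\bar\varepsilon)$, and define

$$g_\tau(p,y)=\frac{\mathbb E\{Z\mid P=p,Y=y\}-p}{\tau},\qquad J(\tau,\sigma^2)=\mathbb E\,g_\tau(P,Y)^2=\frac1\tau-\frac{\mathbb E\operatorname{Var}(Z\mid P,Y)}{\tau^2}. \tag{1}$$

**State evolution.** Let $\sigma_r^2=\rho\,\delta_{\rm in}^{-1}\sum_cW_{rc}$. Starting from $e_c(0)=v$, put

$$\tau_r(t)=\frac1{\delta_{\rm in}}\sum_cW_{rc}e_c(t),\qquad s_c(t+1)=\sum_rW_{rc}J(\tau_r(t),\sigma_r^2),\qquad e_c(t+1)=\operatorname{mmse}(s_c(t+1)). \tag{2}$$

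**Bayes SC-GAMP.** Start from $\hat{\mathbf x}(0)=(\mathbb EX)\mathbf 1$ and $\mathbf p(0)=\mathbf A\hat{\mathbf x}(0)$, and iterate

$$\begin{aligned}
\mathbf g_r(t)&=g_{\tau_r(t)}(\mathbf p_r(t),\mathbf y_r),\\
\mathbf q_c(t+1)&=(\mathbf A^{\top}\mathbf g(t))_c+s_c(t+1)\,\hat{\mathbf x}_c(t),\\
\hat{\mathbf x}_c(t+1)&=f_{s_c(t+1)}(\mathbf q_c(t+1)),\\
\mathbf p_r(t+1)&=(\mathbf A\hat{\mathbf x}(t+1))_r-\tau_r(t+1)\,\mathbf g_r(t).
\end{aligned} \tag{3}$$

We make the same regularity assumption as [1].

**(A1)** For the values of $s$ and $\tau$ occurring in (3), the maps $f_s$ and $(p,z,\varepsilon)\mapsto g_\tau(p,\varphi(z,\varepsilon))$ are Lipschitz.

Iteration (3) is the algorithm of [1] with $\mathbf q_c$ multiplied by $s_c$. There the coefficients are written as expected derivatives, which we can evaluate directly. Differentiating the posterior means gives $f_s'(q)=\operatorname{Var}(X\mid q)$ and $\partial_pg_\tau=\tau^{-2}\operatorname{Var}(Z\mid p,y)-\tau^{-1}$. Hence $\mathbb Ef_s'=\operatorname{mmse}(s)$ for $s>0$, and $-\mathbb E\,\partial_pg_\tau=J$. Gaussian integration by parts gives $\mathbb E\,\partial_zg_\tau=\mathbb E\{(Z-P)g_\tau\}/\tau=J$.

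**Theorem 1.** *Under (A1), for every base matrix and every $t\ge0$, almost surely*

$$\mathrm{MSE}(t):=\lim_{n\to\infty}\frac1n\|\mathbf x-\hat{\mathbf x}(t)\|^2=\frac1C\sum_{c=1}^Ce_c(t).$$

The proof is in Section 5.1.

## 3 MMSE and the performance of Bayes SC-GAMP

**Definition 3.1 (Potential function).** For a nonnegative, nonincreasing function $k$ and $0<x\le v$, let

$$U_k(x)=-xk(x)-\int_x^vk(z)\,dz+\int_0^{k(x)}\operatorname{mmse}(s)\,ds. \tag{4}$$

The potential of the GLM is $U(x;\delta)=U_h(x)$, where $h(x)=h(x;\delta)=J(x/\delta,\rho/\delta)$. Set $U(0;\delta)=\liminf_{x\downarrow0}U(x;\delta)$, and let $x^*(\delta)$ be the largest minimizer of $U(\cdot\,;\delta)$ on $[0,v]$.

Lemma 5.2 shows that $h$ is differentiable and nonincreasing. Thus $U$ is lower semicontinuous and $x^*$ exists. By the I-MMSE relation [16], the last term in (4) equals $2I(X;\sqrt{k(x)}\,X+G)$. So $U$ differs from the potential in [1] by the constant $\int_0^vh$. Our normalization also covers noiseless models, where that constant can be infinite.

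The boundary rows of the $(\omega,\Lambda)$ matrix have $\sigma_r^2<\rho/\delta_{\rm in}$. For that design we need to know that this does no harm.

**(A2)** $J(\tau,\sigma^2)\ge J(\tau,\rho/\delta_{\rm in})$ whenever $0<\tau\le\sigma^2\le\rho/\delta_{\rm in}$.

By (1), this is the comparison of conditional variances used in [1, Section 5.2.1], where it is asserted for all channels. It holds for $\varphi(z,\varepsilon)=z+\varepsilon$ with any noise law, since $J$ then does not depend on $\sigma^2$. It fails for phase retrieval, where $J(\sigma^2,\sigma^2)=0$ by symmetry.

**Theorem 2.** *Consider Bayes SC-GAMP under the assumptions of Section 2.1 and (A1). The following hold almost surely.*

1. *Fix $\delta_{\rm in}$ and assume (A2). For every $\gamma>0$ there are finite $\omega_0,K$ such that, for each $(\omega,\Lambda)$ base matrix with $\omega>\omega_0$ and all $t>K\Lambda/\omega$,*
$$\mathrm{MSE}(t)\le x^*(\delta_{\rm in})+\gamma .$$

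2. *For the i.i.d. design,*
$$\lim_{t\to\infty}\mathrm{MSE}(t)=\max\{x\in(0,v]:\partial_xU(x;\delta)=0\}.$$
*The set can be empty only if $h$ is unbounded, and the limit is then $0$.*

3. *Fix $\delta$ and assume $h(v;\delta)>0$. For every $\gamma>0$ there are finite $\omega_0,K,L$ such that, for each seeded $(\omega,\Lambda,L)$ base matrix with $\omega>\omega_0$ and $\Lambda\ge K\omega$, and all $t>K\Lambda/\omega$,*
$$\mathrm{MSE}(t)\le x^*(\delta)+\gamma .$$

Part 1 improves the bound $(x^*(\delta_{\rm in})+\gamma)(\Lambda+\omega)/\Lambda$ of [1] by removing the last factor. As in the proof given there, $\omega_0$ depends on $\delta_{\rm in}$. The number of iterations is uniform in $\omega$ when $\Lambda/\omega$ is bounded. It must in general grow with this ratio, because blocks farther than $\omega t$ from both ends follow the uncoupled recursion up to time $t$.

The condition in Part 3 says that the first step of uncoupled GAMP extracts some information. It is implicit in [1], where that step divides by $h(v;\delta)$. Whenever the limiting MMSE of the i.i.d. design equals $x^*(\delta)$ (see [2] for conditions), Part 3 shows that SC-GAMP attains it to within $\gamma$, at the same sampling ratio and measurement strength.

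## 4 A counterexample

A boundary row involves fewer unknowns than an interior row, but it also feeds a smaller input to the channel. If the channel is flat near zero, the second effect can win, and decoding never starts.

**Proposition 4.1.** *Let $\varphi(z,\varepsilon)=\beta\cos z+\varepsilon$, with $\bar\varepsilon\sim\mathcal N(0,1)$ and $\delta_{\rm in}=1$. There are $\beta>0$ and a three-point prior with $\mathbb EX\ne0$ for which (A1) holds and $x^*(1)<1/8$, but $\mathrm{MSE}(t)>1/2$ for every $(\omega,\Lambda)$ base matrix and every $t$.*

This model satisfies the hypotheses of [1, Theorem 3], whose bound with $\gamma=1/8$ is below $1/2$. Part 1 of that theorem is therefore false as printed. It makes no difference whether $\delta$ or $\delta_{\rm in}$ is held fixed, since $\delta=4/3$ and $\Lambda=3(\omega-1)$ give $\delta_{\rm in}=1$ for all $\omega\ge2$. The proposition is proved in Appendix A and is not used in Section 5.

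## 5 Proofs of main results

### 5.1 Proof of Theorem 1

Put $d=\delta_{\rm in}$, $N=m/R$ and $N'=n/C$. Write block $(r,c)$ of $\mathbf A$ as $\sqrt{W_{rc}}\,\mathbf B_{rc}$, where the $\mathbf B_{rc}$ are independent $N\times N'$ matrices with i.i.d. $\mathcal N(0,1/N)$ entries. Their operator norms are almost surely bounded as $n\to\infty$.

Say that a finite list of vectors in one block *converges* if the joint empirical law of their coordinates converges almost surely in 2-Wasserstein distance. We write $\bar u$ for the limiting random variable of $\mathbf u$, so that $\langle\mathbf u,\mathbf u'\rangle\to\mathbb E\,\bar u\bar u'$.

Convergence is preserved by coordinatewise Lipschitz maps and by errors of norm $o(\sqrt n)$. Appending an independent standard Gaussian vector appends an independent $\mathcal N(0,1)$ variable to the limit. This last fact follows from Hoeffding's inequality for bounded test functions, the Borel–Cantelli lemma, and convergence of second moments.

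**Lemma 5.1.** *Start from the blocks of $\mathbf x$ and $\boldsymbol\varepsilon$ and perform a fixed finite sequence of steps. Each step applies a Lipschitz function coordinatewise to vectors in one block, or multiplies a vector by some $\mathbf B_{rc}$ or $\mathbf B_{rc}^\top$. Then the vectors in each block converge jointly, and for each $\mathbf B=\mathbf B_{rc}$ the products that occur satisfy*

$$\overline{Bu}=\mathcal G\bar u+d^{-1}\mathcal H^*\bar u,\qquad \overline{B^\top w}=\mathcal H\bar w+d\,\mathcal G^*\bar w. \tag{5}$$

*Here a star denotes the $L^2$ adjoint, and*

$$\mathcal G\bar u=d^{-1/2}\sum_i\mathbb E\{\bar u\bar u_i\}\,G_i,\qquad \mathcal H\bar w=\sum_j\mathbb E\{\bar w\bar w_j\}\,H_j .$$

*The orthonormal families $(\bar u_i)$ and $(\bar w_j)$ span the limits of the vectors multiplied by $\mathbf B$ and by $\mathbf B^\top$, respectively. The $G_i$ of all the matrices in a row block are independent standard Gaussians, independent of $\bar\varepsilon$. The $H_j$ of all the matrices in a column block are independent standard Gaussians, independent of $X$.*

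*Proof.* We use induction on the steps. We maintain orthonormal vectors $\mathbf u_i$ and $\mathbf w_j$ in the lists, which satisfy (5), such that only $\mathbf B\mathbf u_i$ and $\mathbf B^\top\mathbf w_j$ have been revealed about $\mathbf B$. Lipschitz steps preserve this.

For a product $\mathbf B\mathbf u$, write $\mathbf u=\sum_i\langle\mathbf u,\mathbf u_i\rangle\mathbf u_i+\mathbf u^\perp$. The coefficients converge, so by linearity it suffices to treat $\mathbf u^\perp$. If its limit is zero, then $\|\mathbf B\mathbf u^\perp\|=o(\sqrt n)$. We discard this term, which changes every later vector by $o(\sqrt n)$.

Otherwise, normalize $\mathbf u^\perp$ to obtain a new basis vector $\mathbf u_i$. The components of $\mathbf B\mathbf u_i$ along the $\mathbf w_j$ are already known. By (5), and because $\bar u_i$ is orthogonal to the earlier basis elements,

$$\langle\mathbf w_j,\mathbf B\mathbf u_i\rangle=\frac{N'}{N}\langle\mathbf B^\top\mathbf w_j,\mathbf u_i\rangle\to d^{-1}\,\mathbb E\{H_j\bar u_i\}.$$

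These components contribute $d^{-1}\mathcal H^*\bar u_i$ to the limit.

The rest of $\mathbf B\mathbf u_i$ consists of linear functionals of $\mathbf B$ orthogonal to all those revealed. Given the past, it is therefore a fresh $\mathcal N(0,(N'/N)\mathbf I)$ vector projected off the finitely many $\mathbf w_j$. Omitting the projection costs $o(\sqrt n)$. This part thus contributes $d^{-1/2}G_i$, with $G_i$ independent of all earlier limits in the row block. By that independence, adding $G_i$ leaves $\mathcal G^*\bar w$ unchanged for every earlier $\mathbf w$.

Products with $\mathbf B^\top$ are treated in the same way, with rows and columns exchanged. ∎

By (A1), the lemma applies to the computation of $\mathbf z=\mathbf A\mathbf x$ followed by (3). Note that $d\,\mathcal G^*\mathcal G$ and $\mathcal H^*\mathcal H$ are the identity on the spans of $(\bar u_i)$ and $(\bar w_j)$. Also, $\mathcal H^*$ annihilates $X$ and constants, so $\mathbf z_r$ has limit $Z_r=\sum_c\sqrt{W_{rc}}\,\mathcal G_{rc}X$.

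We prove the following by induction on $t$:

- $\hat{\mathbf x}_c(t)$ has as its limit a conditional expectation $\hat X_c$ of $X$, with mean-squared error $e_c(t)$;
- $\mathbf p_r(t)$ has limit $P_r=\sum_c\sqrt{W_{rc}}\,\mathcal G_{rc}\hat X_c$.

Both hold at $t=0$. Assume them at time $t$.

*First projection.* Since $\hat X_c$ is orthogonal to $X-\hat X_c$, the Gaussians $P_r$ and $Z_r-P_r$ are independent, with variances $\sigma_r^2-\tau_r(t)$ and $\tau_r(t)$. So $\mathbf g_r(t)$ has limit $\bar g_r=\mathbb E\{Z_r-P_r\mid P_r,Y_r\}/\tau_r(t)$, where $Y_r=\varphi(Z_r,\bar\varepsilon)$. With $J_r=J(\tau_r(t),\sigma_r^2)$, the tower property gives

$$\mathbb E\,\bar g_rP_r=0,\qquad \mathbb E\,\bar g_r(Z_r-P_r)=\tau_r(t)J_r .$$

Any linear combination of the $G_i$ in row block $r$ that is orthogonal to $P_r$ and $Z_r$ is independent of $\bar g_r$. Hence the projection of $\bar g_r$ onto the span of these $G_i$ is $J_r(Z_r-P_r)$, and

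$$d\,\mathcal G_{rc}^*\bar g_r=\sqrt{W_{rc}}\,J_r\,(X-\hat X_c).$$

Put $s=s_c(t+1)$ and $\Gamma_c=\sum_r\sqrt{W_{rc}}\,\mathcal H_{rc}\bar g_r$. Then $\Gamma_c\sim\mathcal N(0,s)$ is independent of $X$. By (5), the limit of $\mathbf q_c(t+1)$ is

$$\Gamma_c+s(X-\hat X_c)+s\hat X_c=sX+\Gamma_c .$$

Thus $\hat{\mathbf x}_c(t+1)$ has limit $\hat X_c^+=\mathbb E\{X\mid sX+\Gamma_c\}$, whose error is $e_c(t+1)$.

*Second projection.* By Gaussian integration by parts and $\mathbb Ef_s'=\operatorname{mmse}(s)$, the projection of $\hat X_c^+$ onto the span of the $H_j$ in column block $c$ is $e_c(t+1)\Gamma_c$. Hence $\mathcal H_{rc}^*\hat X_c^+=\sqrt{W_{rc}}\,e_c(t+1)\bar g_r$. By (5), the limit of $(\mathbf A\hat{\mathbf x}(t+1))_r$ is

$$\sum_c\sqrt{W_{rc}}\,\mathcal G_{rc}\hat X_c^++\tau_r(t+1)\,\bar g_r .$$

The last term is exactly what (3) subtracts. This completes the induction, and Theorem 1 follows by averaging over $c$. ∎

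### 5.2 Proof of Theorem 2

We first check that the recursion is monotone.

**Lemma 5.2.** *For fixed $\sigma^2$, the function $J(\tau,\sigma^2)$ is differentiable in $\tau\in(0,\sigma^2]$, and $\partial_\tau J\le-J^2$.*

*Proof.* Given $Z$, the variable $P$ is Gaussian with mean $(1-\tau/\sigma^2)Z$ and variance $\tau(1-\tau/\sigma^2)$. Observing it is therefore equivalent to observing $Z$ in independent Gaussian noise at signal-to-noise ratio $\lambda=1/\tau-1/\sigma^2$.

Let $V=\operatorname{Var}(Z\mid P,Y)$. The formula for the derivative of the MMSE in a Gaussian channel states that $\frac{d}{d\lambda}\mathbb EV=-\mathbb EV^2$ [17, Proposition 9 and Corollary 2]. At $\lambda=0$ we apply it conditionally on $Y$, with the derivative dominated by $\mathbb E\{Z^4\mid Y\}$. Now (1) and Jensen's inequality give

$$\partial_\tau J=-\tau^{-2}\,\mathbb E(1-V/\tau)^2\le-\tau^{-2}(1-\mathbb EV/\tau)^2=-J^2.\qquad∎$$

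The next lemma is the core of the proof. For a sequence $e=(e_c)_{c\in\mathbb Z}$ and a function $k$, write

$$x_r[e]=\frac1\omega\sum_{c=r-\omega+1}^{r}e_c,\qquad S_c[e]=\frac1\omega\sum_{r=c}^{c+\omega-1}k(x_r[e]).$$

**Lemma 5.3.** *Let $k:(0,v]\to[0,\infty)$ be nonincreasing, let $0<\xi<v$, and put $b=\min\{\xi,\operatorname{mmse}(k(\xi))\}>0$. Let $e$ be a finitely supported sequence in $[0,v]$ such that*

$$e_c\le\operatorname{mmse}(S_c[e])\quad\text{whenever }e_c>b. \tag{6}$$

*If $a=\max_ce_c$ exceeds $\xi$, then*

$$U_k(a)-U_k(\xi)\le\frac{v\,k(b)}{\omega}.$$

*Proof.* Take the running maximum $\hat e_c=\max\{b,\max_{j\le c}e_j\}$, and put $x_r=x_r[\hat e]$ and $S_c=S_c[\hat e]$. The sequences $\hat e_c$ and $x_r$ rise from $b$ to $a$, and $S_c$ falls from $k(b)$ to $k(a)$. All three are eventually constant in both directions.

If $\hat e_c>b$, then $\hat e_c=e_j$ for some $j\le c$, and $S_j[e]\ge S_j\ge S_c$. So (6) gives

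$$\hat e_c-b\le(\operatorname{mmse}(S_c)-b)_+\quad\text{for every }c. \tag{7}$$

Next, $x_r-x_{r-1}=(\hat e_r-\hat e_{r-\omega})/\omega$ and $S_c-S_{c+1}=(k(x_c)-k(x_{c+\omega}))/\omega$. Moreover, $\hat e_c-b$ vanishes far to the left and $k(x_r)-k(a)$ vanishes far to the right. Shifting an index by $\omega$ therefore gives

$$\sum_r\big(k(x_r)-k(a)\big)(x_r-x_{r-1})=\sum_c(\hat e_c-b)(S_c-S_{c+1}). \tag{8}$$

The left side is a Riemann sum for the monotone function $k-k(a)$ on $[b,a]$, with mesh at most $v/\omega$. It is thus within $v\,k(b)/\omega$ of the integral. By (7), the right side is at most a lower Riemann sum for $(\operatorname{mmse}-b)_+$ on $[k(a),k(b)]$. Hence

$$\int_b^a\big(k(x)-k(a)\big)\,dx-\frac{v\,k(b)}\omega\le\int_{k(a)}^{k(b)}(\operatorname{mmse}(s)-b)_+\,ds=\int_{k(a)}^{k(\xi)}(\operatorname{mmse}(s)-b)\,ds .$$

The equality holds because $\operatorname{mmse}(s)\ge b$ for $s\le k(\xi)$, while either $b=\xi$ or $\operatorname{mmse}(s)\le b$ for $s\ge k(\xi)$.

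Finally, use $\int_b^\xi k\ge(\xi-b)k(\xi)$. The terms linear in $b$ cancel, leaving

$$\xi k(\xi)-ak(a)+\int_\xi^ak(x)\,dx-\int_{k(a)}^{k(\xi)}\operatorname{mmse}(s)\,ds\le\frac{v\,k(b)}\omega .$$

By (4), the left side is $U_k(a)-U_k(\xi)$. ∎

#### 5.2.1 Proof of Parts 1 and 3

Take $h$, $U$ and $x^*$ at the ratio $\delta_{\rm in}$ for Part 1, and at $\delta$ for Part 3. Set $h(x)=h(v)$ for $x>v$, and $e_c(t)=0$ for $c\notin[\Lambda]$. We may assume $x^*+\gamma\le v$.

*Constants.* Since $x^*$ is the largest minimizer, there is $\xi\in(0,x^*+\gamma)$ with

$$\Delta:=\min_{[x^*+\gamma,\,v]}U-U(\xi)>0 .$$

Let $k(x)=(1-\eta)h(x+\eta)$. As $\eta\downarrow0$, we have $k\to h$, and hence $U_k\to U$, uniformly on $[\xi,v]$. Fix $\eta\in(0,1/2]$ so that $U_k-U_k(\xi)\ge\Delta/2$ on $[x^*+\gamma,v]$. Take $b$ as in Lemma 5.3, and let $\omega>\omega_0:=2v\,k(b)/\Delta$. By that lemma, every finitely supported sequence in $[0,v]$ satisfying (6) has maximum less than $x^*+\gamma$.

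*Reaching (6).* We check below that for all $t\ge0$ and $c\in[\Lambda]$,

$$e_c(t+1)\le b\qquad\text{or}\qquad s_c(t+1)\ge\frac{1-\eta}\omega\sum_{r=c}^{c+\omega-1}h(x_r[e(t)]). \tag{9}$$

By Lemma 5.2, the update (2) preserves order. Since $e(1)\le e(0)$, each $e_c(t)$ is nonincreasing in $t$. Their sum starts at $\Lambda v$, so in one of the first $T=\lceil\Lambda v/(\eta\omega)\rceil$ steps it drops by at most $\eta\omega$.

At that step, $x_r[e(t)]\le x_r[e(t+1)]+\eta$ for every $r$. By (9) and the definition of $k$, the sequence $e(t+1)$ satisfies (6). Thus $\max_ce_c(t')<x^*+\gamma$ for all $t'\ge T$, and Theorem 1 gives the claimed bound for any $K\ge v/\eta$.

*Checking (9) in Part 1.* Here $\tau_r(t)=x_r[e(t)]/\delta_{\rm in}$ and $\sigma_r^2\le\rho/\delta_{\rm in}$. By (A2), $J(\tau_r(t),\sigma_r^2)\ge h(x_r[e(t)])$, so the second alternative always holds.

*Checking (9) in Part 3.* Choose an integer $L\ge2/(b\,h(v))$ and put $K=\max\{v,2L\}/\eta$. Then $\Lambda\ge K\omega$ implies $\kappa\ge1-\eta$.

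Every row of $\mathbf W$ sums to $\kappa$, and $\delta_{\rm in}=\kappa\delta$. Hence each copy of row $r$ has $\sigma_r^2=\rho/\delta$ and $\tau_r(t)=x_r[e(t)]/\delta$, so its value of $J$ is exactly $h(x_r[e(t)])$.

For $\omega\le c\le\Lambda-\omega+1$, all of the rows $c,\dots,c+\omega-1$ are present, which gives the second alternative. Every other column meets $L\omega$ added rows. For such a column $s_c(t+1)\ge\kappa Lh(v)\ge1/b$, and so $e_c(t+1)\le b$. ∎

#### 5.2.2 Proof of Part 2

For the i.i.d. design, Theorem 1 gives $\mathrm{MSE}(t)=e(t)$, where $e(0)=v$ and $e(t+1)=F(e(t))$ with $F=\operatorname{mmse}\circ h$. The map $F$ is continuous and nondecreasing on $(0,v]$, and $F(v)\le v$. So $e(t)$ decreases to the largest fixed point of $F$, or to $0$ if there is none. If $h$ is bounded, then $F$ is bounded away from zero and a fixed point exists.

Differentiating (4) gives

$$\partial_xU(x;\delta)=h'(x)\,\big(F(x)-x\big).$$

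If $h(v)>0$, Lemma 5.2 gives $h'\le-h^2/\delta<0$ on $(0,v]$, so the stationary points are exactly the fixed points. If $h(v)=0$, then $F(v)=v$, and $v$ is both the largest fixed point and the largest stationary point. ∎

## 6 Discussion and future directions

Lemma 5.3 uses only that its two scalar functions are monotone, so it applies to other scalar recursions with the same coupling. We proved state evolution only for the Bayes denoisers and in 2-Wasserstein distance, which is all that the main theorem requires.

Assumption (A2) is sufficient for the $(\omega,\Lambda)$ design, but we do not claim that it is necessary. Proposition 4.1 uses a noisy channel, and it does not conflict with the gains observed in [1] for noiseless phase retrieval. It would be useful to characterize the channels for which termination of the chain is enough to start decoding.

## Appendix A: Proof of Proposition 4.1

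*The channel.* Let $\phi$ be the standard normal density and $0<\beta\le1$. The density of $Y$ given $P=p$ is

$$\pi(y\mid p)=\mathbb E\,\phi\big(y-\beta\cos(p+\sqrt\tau\,G)\big),$$

and $g_\tau=\partial_p\log\pi$. This density is even in $p$, so $\partial_p\pi$ vanishes at $p=0$. Bounding the second derivative gives

$$|\partial_p\pi(y\mid p)|\le\beta|p|\sup_{|u|\le1}(|\phi'|+|\phi''|)(y-u).$$

Also $\pi(y\mid p)\ge\inf_{|u|\le1}\phi(y-u)$. The square of the supremum divided by the infimum is integrable in $y$. Hence $\int(\partial_p\pi)^2/\pi\,dy\le C_0\beta^2p^2$ for an absolute constant $C_0$. Fix $\beta$ with $C_0\beta^2\le1/2$. Averaging over $P$ gives

$$J(\tau,\sigma^2)\le(\sigma^2-\tau)/2 . \tag{10}$$

Moreover, $J>0$ when $\tau<\sigma^2$. Otherwise $\pi$ would not depend on $p$, whereas $\mathbb E\{Y\mid P=p\}=\beta e^{-\tau/2}\cos p$.

*The minimizer is small.* Let $X$ take values in $\{0,\pm\alpha^{-1/2}\}$, with $\mathbb P(X\ne0)=\alpha$ and mean $\mu$. Then $\rho=1$, so $h(x)=J(x,1)$ does not depend on $\alpha$ or $\mu$. It is bounded by (10), and strictly decreasing on $(0,1)$ by Lemma 5.2. Up to an additive constant,

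$$U(x;1)=D(x)+2I\big(X;\sqrt{h(x)}\,X+G\big),\qquad D(x)=\int_0^x\big(h(z)-h(x)\big)\,dz .$$

The function $D$ is strictly increasing, with $D(0)=0$. The mutual information lies between $0$ and the entropy $H(X)$, which tends to $0$ with $\alpha$, uniformly in $\mu$. Fix $\alpha$ so that $2H(X)<D(1/8)$ for all $\mu$. Then $U(0;1)<U(x;1)$ for $x\ge1/8$, and so $x^*(1)<1/8$.

*The error stays large.* For $\mu=0$ we have $\operatorname{mmse}(s)=1-s+o(s)$ as $s\downarrow0$ [17, Proposition 9]. So some $\theta\in(0,1/2)$ satisfies $\operatorname{mmse}(\theta/2)>1-\theta$. By continuity this persists for some $\mu>0$, which we fix.

Initially, $e_c(0)=\operatorname{mmse}(0)>1-\theta$. Suppose that $e_c(t)>1-\theta$ for all $c\in[\Lambda]$. Then

$$\sigma_r^2-\tau_r(t)=\sum_cW_{rc}\big(1-e_c(t)\big)\le\theta .$$

By (10), $s_c(t+1)\le\theta/2$, and hence $e_c(t+1)>1-\theta$. So $e_c(t)>1/2$ for all $c$ and $t$. Since $1-e_c(t)\ge\mu^2>0$, every $s_c(t)$ is positive, and the algorithm is also well defined in the normalization of [1].

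*Assumption (A1).* The map $f_s$ is Lipschitz because $X$ is bounded. For $g_\tau$ we have

$$\partial_pg_\tau=\tau^{-2}\operatorname{Var}(Z\mid p,y)-\tau^{-1},\qquad \partial_yg_\tau=\beta\tau^{-1}\operatorname{Cov}(Z,\cos Z\mid p,y).$$

Since $\varphi$ is Lipschitz, it suffices to bound $\mathbb E\{(Z-p)^2\mid p,y\}$ uniformly in $(p,y)$. Condition further on $Z$ modulo $2\pi$. Then $Y$ carries no more information, and $Z-p$ has weights proportional to $e^{-u^2/(2\tau)}$ on a coset of $2\pi\mathbb Z$. Its second moment is a continuous function of the coset, and is therefore bounded.

Thus (A1) holds, and Theorem 1 gives $\mathrm{MSE}(t)>1/2$. ∎
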